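\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hp}{\mathrm{h}_p}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cc}{\mathrm{cc}}

\begin{document}

\title{Second \(p\)-class groups of arbitrary coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29, 11R37, 11R11; Secondary 20D15, 20F14, 13D40}
\keywords{\(p\)-class groups, metabelian \(p\)-groups, lower central series,
coclass, Hilbert functions, quadratic fields, Schur \(\sigma\)-groups}

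\begin{abstract}
Let \(p\) be an odd prime, \(K\) a number field with \(p\)-class group of type
\((p,p)\), and \(G\) the Galois group of its second Hilbert \(p\)-class field.
We determine all families of \(p\)-class numbers that the \(p+1\) unramified
cyclic extensions of degree \(p\) of \(K\) can have. For each family we give
optimal bounds for every factor of the lower central series of \(G\), and the
exact sets of values of the order, the class, and the coclass of \(G\).
Such results were known for coclass \(1\) and for \(p=3\).
For \(p\ge5\), class and coclass are in general not determined by the class
numbers, even together with that of the Hilbert \(p\)-class field.
For quadratic fields we obtain stronger upper bounds, which in the complex case
are attained by Schur \(\sigma\)-groups, apart from one family of class numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let \(p\) be an odd prime and \(K\) a number field whose \(p\)-class group
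\(\mathrm{Cl}_p(K)\) is of type \((p,p)\). Write \(\mathrm{F}_p^1(K)\) and
\(\mathrm{F}_p^2(K)\) for its first two Hilbert \(p\)-class fields.
The \emph{second \(p\)-class group} \(G=\mathrm{Gal}(\mathrm{F}_p^2(K)\vert K)\)
is a metabelian \(p\)-group. Its maximal subgroups correspond to the unramified
cyclic extensions \(N_1,\ldots,N_{p+1}\) of degree \(p\) of \(K\).
We write the \(p\)-class numbers as
\begin{equation}\label{e:Not}
\hp(N_i)=p^{e_i+1},\qquad e_1\ge\cdots\ge e_{p+1}=d,\qquad
\hp(\mathrm{F}_p^1(K))=p^w.
\end{equation}
Thus \(|G|=p^{w+2}\). If \(G\) is abelian, all \(e_i\) vanish, and we leave this
case aside.

Our purpose is to find out exactly what the \(e_i\) say about the order, the class
\(\cl(G)\), and the coclass \(\cc(G)\), with no hypothesis on \(p\) or on \(G\).
The main result, theorem \ref{t:Main}, states that a family \((e_i)\) occurs if and
only if \(1\le d\le p-1\) and at most \(d\) of the \(e_i\) exceed \(d\), and that
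\begin{equation}\label{e:Rng}
\begin{array}{rcccl}
e_1+1&\le&\cl(G)&\le&e_1+p-1,\\[3pt]
\sum_{t=1}^d e_t-\binom d2&\le&w&\le&e_1+\cdots+e_{p-1},\\[3pt]
1+\sum_{t=2}^d e_t-\binom d2&\le&\cc(G)&\le&e_2+\cdots+e_{p-1}-p+3.
\end{array}
\end{equation}
For every such family, except \((1,\ldots,1)\), which forces \(|G|=p^3\),
every integer in each of these three intervals is attained.

The groups \(G\) were first studied by Scholz and Taussky \cite{SoTa}.
Mayer \cite[Th.\,3.2, 3.4]{Ma1} computed the \(e_i\) from the invariants of \(G\)
in two cases: for \(\cc(G)=1\), which also settles \(p=2\), from the presentations
of Blackburn \cite{Bl} and Miech \cite{Mi}, and for \(p=3\), from those of
Nebelung \cite{Ne}. For \(p\ge5\) and \(\cc(G)\ge2\), the later results known to us
concern special groups, such as those of order \(p^5\) \cite{Ma2} and certain groups
with at most bicyclic lower central factors \cite{Ma3}. The Brauer--Kuroda relations
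also link \(w\) with the \(e_i\), but they involve a unit index \cite{dS}.

We use no classification. Our starting point is the annihilator of the main
commutator, which goes back to Furtw\"angler \cite{Fw} and Schreier \cite{Sr} and was
computed in \cite{Ma4} for the two cases above. In section \ref{s:Inv} we regard it as
an ideal of a regular local ring of dimension two. The lower central series then
becomes a Hilbert function, and the \(e_i\) become intersection numbers with
\(p+1\) lines. The general shape of such Hilbert functions \cite{Ia} and the blowing up
of a curve singularity \cite{Li} are classical, and we prove what we need of them.

Section \ref{s:Cln} contains the main theorem. In section \ref{s:Jnt} we show how
class and coclass restrict each other, and we find all possible pairs when exactly
\(d\) of the \(e_i\) exceed \(d\). Quadratic fields are treated in section \ref{s:Qdr}.

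\section{Invariants and annihilators of metabelian \(p\)-groups}\label{s:Inv}

Throughout, \(G=\langle x,y\rangle\) is a finite non-abelian metabelian \(p\)-group
with \(G/G'\) of type \((p,p)\) and lower central series \((\gamma_j(G))_{j\ge1}\).

\begin{definition}
Number the maximal subgroups \(M_i\) of \(G\) so that \(|M_i/M_i'|=p^{e_i+1}\) with
\(e_1\ge\cdots\ge e_{p+1}\). Put \(d=e_{p+1}\) and \(r=\#\{i\mid e_i>d\}\), and define
\(w\) and \(H(j)\), \(j\ge0\), by
\[|G'|=p^w,\qquad |\gamma_{j+2}(G)/\gamma_{j+3}(G)|=p^{H(j)}.\]
\end{definition}

Let \(P=\Z_p[[X,Y]]\) and \(\fa=(X,Y)\). In \(P\) we write \(x=1+X\), \(y=1+Y\),
\(S_x=1+x+\cdots+x^{p-1}\), and similarly \(S_y\). Conjugation makes \(G'\) a
\(P\)-module, generated by \(s=[y,x]\). If \(I\) is its \emph{annihilator}, then
\(G'\simeq P/I\), and \(\gamma_{j+2}(G)\) corresponds to \((\fa^j+I)/I\).
The next statement is a form of Schreier's conditions (see \cite{Sr,SoTa,Ma4}).

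\begin{proposition}\label{p:Sch}
A proper ideal \(I\) of finite index in \(P\) is the annihilator of a group \(G\) with
\(x^p=s^a\) and \(y^p=s^b\), where \(a,b\in P\), if and only if
\begin{equation}\label{e:Sch}
Xa,\quad S_x+Ya,\quad Yb,\quad S_y-Xb\ \in\ I.
\end{equation}
Such \(a,b\) exist if and only if \(x^p-1\) and \(y^p-1\) lie in \(\fa I\).
\end{proposition}

\begin{proof}
Since \([y,x^p]=s^{S_x}\) and \([y^p,x]=s^{S_y}\), condition \eqref{e:Sch} says that
\(x^ps^{-a}\) and \(y^ps^{-b}\) are central. So it is necessary. Conversely, let \(F\) be
the free pro-\(p\) group on \(x,y\). The \(P\)-module \(F'/F''\) is free with basis \(s\)
\cite{Ih}. In \((F/F'')/s^I\) the two elements are central, and the closed subgroup which
they generate meets the commutator subgroup trivially. The quotient by it is the
required group.

From \eqref{e:Sch} we get \(x^p-1=X(S_x+Ya)-Y(Xa)\in\fa I\). Conversely, if
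\(XS_x=X\alpha+Y\beta\) with \(\alpha,\beta\in I\), then \(\beta=-Xa\) for some \(a\), and
\(\alpha=S_x+Ya\). The argument for \(y\) is the same.
\end{proof}

Let \(\lambda_1,\ldots,\lambda_{p+1}\) be the elements \(x-y^j\), \(0\le j<p\), and \(Y\).
They belong to the maximal subgroups \(\langle xy^{-j},G'\rangle\) and
\(\langle y,G'\rangle\), and are numbered accordingly, so that \(M_i'=(G')^{\lambda_i}\).
We have \(\prod_j(x-y^j)=x^p-1+\rho S_y\) with a polynomial \(\rho\), and putting \(y=1\)
shows that \(\rho\equiv-X\bmod(X^2,Y)\). Hence
\begin{equation}\label{e:Phi}
\Phi:=\lambda_1\cdots\lambda_{p+1}=Y(x^p-1)+\rho\,(y^p-1),\qquad (Y,\rho)=\fa.
\end{equation}

For \(\theta\in P\) with \(\theta\equiv p\bmod\fa\), the ring \(T=P/(\theta)\) is regular
local of dimension two, with maximal ideal \(\fn=\fa T\) and graded ring \(\F_p[X,Y]\).
The letter \(T\) always denotes a ring of this kind. The leading forms of the
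\(\lambda_i\) are the \(p+1\) linear forms over \(\F_p\), up to scalars. Let \(v_i\) be the
valuation of the discrete valuation ring \(T/(\lambda_i)\).

We say that an ideal \(J\subset T\) \emph{belongs to} \(G\) if its preimage in \(P\) is the
annihilator of \(G\). In this case \(w\) is the length of \(T/J\), and
\[e_i=\min v_i(J),\qquad H(j)=\dim_{\F_p}(\fn^j+J)/(\fn^{j+1}+J).\]

\begin{proposition}\label{p:Reg}
\begin{enumerate}
\item To each \(G\) there belongs an ideal \(J\) of \(T=P/(S_x+Ya)\), and \(\Phi\in\fn^2J\).
\item Let \(I_0\subset\fa\) be an ideal of \(P\) with \(\Phi\in\fa^2I_0\). Then there is a
ring \(T\) in which every proper ideal of finite index containing \(I_0T\) belongs to a
group \(G\).
\end{enumerate}
\end{proposition}

\begin{proof}
The first part follows from proposition \ref{p:Sch} and \eqref{e:Phi}. For the second,
write \(\Phi=Y\xi+\rho\eta\) with \(\xi,\eta\in\fa I_0\). As \(Y\) and \(\rho\) are coprime,
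\eqref{e:Phi} gives \(\theta\in P\) with
\[y^p-1-\eta=Y\theta,\qquad x^p-1-\xi=-\rho\theta.\]
The linear terms show that \(\theta\equiv p\bmod\fa\). Every ideal
\(I\supset I_0+(\theta)\) satisfies \(x^p-1,\,y^p-1\in\fa I\), so proposition \ref{p:Sch}
applies.
\end{proof}

\section{Class numbers and the lower central series}\label{s:Cln}

\subsection{Bounds for groups of arbitrary coclass}

We prove the results for groups first and pass to number fields in
subsection \ref{ss:Fld}.

\begin{theorem}\label{t:Bnd}
Every group \(G\) has the following properties.
\begin{enumerate}
\item \(1\le d\le p-1\) and \(r\le d\).
\item There are unique integers \(k_1,\ldots,k_d\ge0\) with
\(e_1+k_1\ge\cdots\ge e_d+k_d\) such that
\[H(j)=\#\{1\le t\le d\mid t-1\le j<e_t+k_t\}\qquad\text{for all }j\ge0.\]
\item \(k_t\le p-1-t\) for \(1\le t\le d\).
\end{enumerate}
\end{theorem}

We call \(k_1,\ldots,k_d\) the \emph{defects} of \(G\).

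\begin{proof}[Proof of (1) and (2)]
Choose the generators so that \(\lambda_{p+1}=Y\), and take \(J\subset T\) from
proposition \ref{p:Reg}. Let \(d'\ge1\) be maximal with \(J\subset\fn^{d'}\). Since
\(\Phi\in\fn^2J\) has order \(p+1\), we have \(d'\le p-1\). Clearly \(e_i\ge d'\). If
\(e_i>d'\), the leading form of \(\lambda_i\) divides all leading forms of degree \(d'\)
in \(J\). This is possible for at most \(d'\) indices. Hence \(d=d'\), and (1) follows.

Choose \(f\in J\) with \(v_{p+1}(f)=d\) and put \(C=T/(f)\). Then \(Y\) is not a zero
divisor in \(C\), and \(X^d\in Y\fn^{d-1}C\). So the blown up ring
\(C_1=C[z]\subset C[1/Y]\), where \(z=X/Y\), satisfies
\[\fn^jC=Y^jC_1\qquad\text{for }j\ge d-1.\]
The \(\F_p\)-algebra \(E=C_1/YC_1\) is generated by \(z\). It is isomorphic as a vector
space to \(\fn^{d-1}C/\fn^dC\), so it has dimension \(d\). For a \(C\)-submodule
\(V\subset C_1\), let \(E_j(V)\) be the image of \(Y^{-j}V\cap C_1\) in \(E\). Then
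\(E_{-1}(V)=0\) and \(E_j(V)+zE_j(V)\subset E_{j+1}(V)\). We have \(H(j)=j+1\) for
\(j<d\), and
\begin{equation}\label{e:Hil}
H(j)=d-\dim E_j(JC)\qquad\text{for }j\ge d-1.
\end{equation}
So \(H\) is non-increasing from \(d-1\) on. The formula in (2) therefore holds precisely
when \(e_t+k_t\) is the least \(j\ge d\) with \(H(j)<t\). If \(d\le j<e_t\), every leading
form of degree \(j\) in \(J\) is divisible by the leading form of
\(\lambda_1\cdots\lambda_t\), whence \(H(j)\ge t\). Thus \(k_t\ge0\).
\end{proof}

For (3) we have to compare \(JC\) with the ideal it generates in \(C_1\).

\begin{lemma}\label{l:Blw}
For a \(C\)-submodule \(V\subset C_1\) put \(V_m=V+zV+\cdots+z^mV\), \(V_{-1}=0\), and
\(V_\infty=VC_1\). Then, for \(j\ge-1\) and \(m\ge0\),
\[\dim E_j(V_m)\ge\min\{m+1,\ \dim E_j(V_\infty)\}.\]
\end{lemma}

\begin{proof}
We use induction on \(j\), the case \(j=-1\) being trivial. Put
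\(\mu=\dim E_{j-1}(V_\infty)\). If \(\mu>m\), then already
\(\dim E_{j-1}(V_m)\ge m+1\). So let \(\mu\le m\).

Let \(W\) be the image of \(V_\infty\) in the finite ring \(C_1/Y^jC_1\). The kernel of
\(Y\) on \(W\) is isomorphic to \(E_{j-1}(V_\infty)\), so \(W/YW\) also has dimension
\(\mu\). By the Cayley--Hamilton theorem for \(z\), the module \(V_{\mu-1}\) maps onto
\(W/YW\), and hence onto \(W\). In particular,
\(\dim E_j(V_{\mu-1})\ge\dim E_{j-1}(V_{\mu-1})=\mu\).

For \(n\ge\mu-1\), the image of \(V_n\) in \(C_1/Y^{j+1}C_1\) has order
\(|W|\cdot|E_j(V_n)|\). Since \(V_{n+1}=V+zV_n\), these images increase strictly until they
reach the image of \(V_\infty\). So either \(E_j(V_m)=E_j(V_\infty)\), or
\(\dim E_j(V_m)\ge\mu+(m-\mu+1)=m+1\).
\end{proof}

\begin{proof}[Proof of theorem \ref{t:Bnd} (3)]
For \(i\le p\) write \(\lambda_i=Yl_i\) in \(C_1\). Modulo \(Y\), the \(l_i\) are the
polynomials \(z-c\), \(c\in\F_p\). From \(\Phi\in\fn^2J\) we get
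\[Y^{p-1}l_1\cdots l_p\in JC_1.\]
For each \(i\le p\), the ideal \(J\) contains an element \(Y^{e_i}+\lambda_i\varphi\), and
\(\varphi\in\fn^{d-1}\) because \(J\subset\fn^d\). Thus
\(Y^{e_i}\in JC_1+Y^dl_iC_1\), and consequently
\[Y^{e_i+p-1-d}\prod_{n\le p,\ n\ne i}l_n\in JC_1.\]
Fix \(t\le d\) and put \(j=e_t+p-1-d\). The ideal \(E_j(JC_1)\) of \(E\) contains the
polynomials \(\prod_{n\ne i}l_n\) for \(t\le i\le p\). So it contains their greatest common
divisor \(l_1\cdots l_{t-1}\), and has dimension at least \(d-t+1\).

Apply lemma \ref{l:Blw} with \(V=JC\) and \(m=d-t\). Since \(Y^mV_m\subset V\), we obtain
\[\dim E_{j+m}(V)\ge\dim E_j(V_m)\ge d-t+1.\]
By \eqref{e:Hil}, this says \(H(e_t+p-1-t)<t\), as required.
\end{proof}

\begin{corollary}\label{c:Bnd}
The inequalities \eqref{e:Rng} hold. More precisely,
\[\cl(G)=e_1+k_1+1,\qquad w=\sum_{t=1}^d(e_t+k_t)-\binom d2,\qquad
\cc(G)=1+\sum_{t=2}^d(e_t+k_t)-\binom d2.\]
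The lower bounds in \eqref{e:Rng} are the values for \(k_t=0\), and the upper bounds are
the values for \(k_t=p-1-t\).
\end{corollary}

\begin{proof}
Use \(w=\sum_jH(j)\), \(\cc(G)=w+2-\cl(G)\), and \(e_i=d\) for \(i>d\).
\end{proof}

\subsection{Groups with prescribed invariants}

\begin{definition}
A family of integers \(e_1\ge\cdots\ge e_{p+1}=d\) is \emph{admissible} if
\(1\le d\le p-1\) and the number \(r\) of its members exceeding \(d\) is at most \(d\).
\end{definition}

The family \((1,\ldots,1)\) means that \(J\) contains two elements with independent
linear leading forms, that is, \(J=\fn\) and \(|G|=p^3\).

\begin{theorem}\label{t:Exi}
For every admissible family \((e_i)\ne(1,\ldots,1)\) there is a finite sequence of groups
\(G\) with these invariants \(e_i\), such that the first has all \(k_t=0\), the last has all
\(k_t=p-1-t\), and each step raises exactly one defect by \(1\).
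\end{theorem}

\begin{proof}
Let \(\lambda_{p+1}=Y\). If \(r\ge1\), put \(\Lambda=\lambda_1\cdots\lambda_r\) and
\begin{equation}\label{e:Fct}
f=\lambda_1^{d-r}\Lambda+\sum_{i=1}^rY^{e_i-r+1}\Lambda/\lambda_i.
\end{equation}
If \(r=0\), then \(d\ge2\), and we let \(f\) be a form of degree \(d\) in \(X,Y\) which is
irreducible modulo \(p\). In both cases \(f\in\fa^d\), and in every ring \(T\) we have
\(v_i(f)=e_i\) for all \(i\).

Modulo \(Y\), the element \(f\) is \(X^d\) times a unit, and \(\Phi/Y\equiv X^p\). Hence
\[\Phi/Y=\varphi f+Yg\qquad\text{with }\varphi\in\fa^{p-d},\ g\in\fa^{p-1}.\]
Thus \(\Phi\in\fa^2(f,g)\). Take the ring \(T\) given by proposition \ref{p:Reg} for
\(I_0=(f,g)\), and put
\[J_0=\{\psi\in T\mid v_i(\psi)\ge e_i\text{ for all }i\},\qquad J_1=(f,g)T.\]
We have \(v_i(g)\ge e_i+p-d-1\) for \(i\le p\), and \(v_{p+1}(g)\ge p-1\ge d\). So
\(J_1\subset J_0\). By the additivity of intersection numbers, the length of \(T/J_1\) is
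\[\operatorname{length}T/(f,\Phi/Y)-\operatorname{length}T/(f,Y)
=e_1+\cdots+e_p-d=e_1+\cdots+e_{p-1}.\]
Every ideal between \(J_1\) and \(J_0\) therefore belongs to a group with invariants \(e_i\).

For \(J_1\), corollary \ref{c:Bnd} forces \(k_t=p-1-t\) for all \(t\). The ideal \(J_0\)
contains \(\lambda_1\cdots\lambda_{t-1}\fn^{e_t-t+1}\), so it has \(H(e_t)<t\) and
\(k_t=0\). Finally, descend along a composition series of \(J_0/J_1\). At each step no
value \(H(j)\) decreases, so no defect decreases, and \(w\) increases by \(1\).
\end{proof}

\subsection{Application to number fields}\label{ss:Fld}

\begin{theorem}\label{t:Main}
Let \(p\) be an odd prime. Consider the number fields \(K\) with \(\mathrm{Cl}_p(K)\) of type
\((p,p)\) and non-abelian second \(p\)-class group \(G\), with the notation \eqref{e:Not}.
\begin{enumerate}
\item The families \((e_i)\) which occur are exactly the admissible ones. In particular,
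at least two of the \(N_i\) have \(\hp(N_i)\le p^p\).
\item The lower central series of \(G\) is as in theorem \ref{t:Bnd}, with
\(0\le k_t\le p-1-t\), and \eqref{e:Rng} holds.
\item Fix an admissible family other than \((1,\ldots,1)\). Among the fields with this
family, one has all \(k_t=0\) and one has all \(k_t=p-1-t\). Each of \(k_t\), \(\cl(G)\),
\(w\), and \(\cc(G)\) takes every value between its bounds.
\end{enumerate}
\end{theorem}

\begin{proof}
Class field theory gives \(\mathrm{Cl}_p(N_i)\simeq M_i/M_i'\) and
\(\mathrm{Cl}_p(\mathrm{F}_p^1(K))\simeq G'\). By Ozaki's theorem \cite{Oz}, every finite
\(p\)-group is the Galois group of the maximal unramified \(p\)-extension of some number
field. So each of our groups \(G\) is a second \(p\)-class group. Now apply theorems
\ref{t:Bnd} and \ref{t:Exi} and corollary \ref{c:Bnd}.
\end{proof}

\begin{corollary}
The \(p\)-class numbers of \(N_1,\ldots,N_{p+1}\) determine \(\cc(G)\) if and only if
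\(d=1\) or \(p=3\).
\end{corollary}

\begin{proof}
The interval for the coclass has length \(\sum_{t=2}^d(p-1-t)\).
\end{proof}

\begin{remark}
Since \(d=1\) means \(\cc(G)=1\), these are exactly the two cases treated in \cite{Ma1}.
In both, only \(k_1\) can be non-zero. It is the invariant \(k\) of that paper, and it can be
read off from \(w\). The next example shows that this method fails for every \(p\ge5\).
\end{remark}

\begin{example}\label{x:Two}
For \(p\ge5\), the ideals \((p,X^2)+\fa^3\) and \((p)+(X+Y^2)\fa+\fa^4\) satisfy
\eqref{e:Sch} with \(a=b=0\). Both have \((e_i)=(3,2,\ldots,2)\). The non-zero values of
\(H\) are \((1,2,2)\) and \((1,2,1,1)\), respectively. So there are two number fields with the
same \(\hp(N_i)\) and with \(\hp(\mathrm{F}_p^1(K))=p^5\), for which \((\cl(G),\cc(G))\)
equals \((4,3)\) and \((5,2)\).
\end{example}

\section{Simultaneous values of class and coclass}\label{s:Jnt}

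Put \(k=k_1\) and \(\kappa=k_2+\cdots+k_d\). These are the amounts by which \(\cl(G)\) and
\(\cc(G)\) exceed their lower bounds in \eqref{e:Rng}. As before, the following theorem
applies equally to groups and to number fields.

\begin{theorem}\label{t:Jnt}
\begin{enumerate}
\item Every group \(G\) satisfies
\begin{equation}\label{e:Jnt}
\max\Bigl\{0,\binom k2-\binom{p+1-d}2+1\Bigr\}\le\kappa
\le\sum_{t=2}^d\min\{p-1-t,\ e_1+k-e_t\}.
\end{equation}
\item For every admissible family with \(r=d\), each pair of integers \((k,\kappa)\) with
\(0\le k\le p-2\) and \eqref{e:Jnt} occurs.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
The upper bound and \(\kappa\ge0\) follow from theorem \ref{t:Bnd}. Let \(A=G/G'\) and
\(R=\Z_p[A]/(S_xS_y)\). By \eqref{e:Sch}, \(S_xS_y\equiv-a(y^p-1)\equiv0\bmod I\), so we may
regard \(I\) as an ideal of \(R\). Let \(\zeta\) be a primitive \(p\)th root of unity and
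\(\pi=\zeta-1\). Characters \(\chi_i\) of \(A\) with kernels \(M_i/G'\) embed \(R\) in
\(O=\Z_p[\zeta]^{p+1}\).

The orders \(\Z_p[A]\subset\Z_p\times O\) have discriminants \(p^{2p^2}\) and
\(p^{(p-2)(p+1)}\), and the first meets \(\Z_p\times0\) in \(p^2\Z_p\). Hence \(O/R\) has
length \(\binom{p+1}2-1\). Choosing \(x\in M_i\) in \eqref{e:Sch} shows that
\(I+(\lambda_i)\) contains the kernel of \(\chi_i\) on \(R\), so
\(\chi_i(I)=(\pi^{e_i})\). The length of \(IO/I\) is therefore
\begin{equation}\label{e:Len}
w+\binom{p+1}2-1-\sum_{i=1}^{p+1}e_i=k+\kappa+\binom{p+1-d}2-1.
\end{equation}

Let \(U_m\) be the image of \(I\cap\pi^mIO\) in \(\pi^mIO/\pi^{m+1}IO=\F_p^{p+1}\). The
length \eqref{e:Len} is the sum of the codimensions of the \(U_m\), \(m\ge0\).
Multiplication by \(X\) and \(Y\) gives diagonal matrices \(D_X,D_Y\) which map \(U_m\) into
\(U_{m+1}\). The pairs of their diagonal entries represent the \(p+1\) points of
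\(\mathbb{P}^1(\F_p)\). Extend scalars to \(\F_{p^2}\) and take \(\omega\notin\F_p\). Then
\(D=D_X+\omega D_Y\) is invertible, and \(D^{-1}D_Y\) has distinct eigenvalues.

Suppose that \(\dim U_{m+1}\le\dim U_m\). Then \(U_{m+1}=DU_m\), so \(U_m\) is stable under
\(D^{-1}D_Y\) and is spanned by coordinate vectors. It contains \(D^mU_0\), on which no
coordinate vanishes identically. So it is the whole space. Thus the codimensions decrease
strictly until they vanish.

If \(U_m\) is the whole space, then \(\pi^mIO\subset I\), so \(\fa^{e_1+m}R\subset I\) and
\(m\ge k\). Hence \eqref{e:Len} is at least \(1+2+\cdots+k=k+\binom k2\).
\end{proof}

\begin{proof}[Proof of (2)]
Put \(\delta=p-1-d\) and \(j=\max\{0,k-\delta\}\le d-1\). Let \(\lambda_{p+1}=Y\),
\[f_t=\lambda_t+Y^{e_t-d+1}\quad(1\le t\le d),\qquad f=f_1\cdots f_d.\]
In \(P/(f_t)=\Z_p[[Y]]\), each other \(f_{t'}\) is \(Y\) times a unit, and \(\Phi\) is
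\(Y^{e_t+\delta+2}\) times a unit. The ring \(P/(f)\) embeds in \(\prod_tP/(f_t)\). For
\(n\ge d-1\), the elements \(Y^{n-d+1}f/f_t\) show that \(\fa^n\) maps onto
\(Y^n\prod_tP/(f_t)\).

\emph{Construction.} Put \(m_1=e_1+k-j\), and choose integers \(m_2,\ldots,m_d\) with
\(e_t\le m_t\le\min\{e_t+\delta,m_1\}\), such that \(m_t<e_t+\delta\) for at most two
indices \(1\le t\le j+1\). Let \(q\in\fa^2\) be a product of two factors, namely
\(f_t+Y^{1+e_t+\delta-m_t}\) for each of these indices, and \(Y\) for each missing factor.
For \(t\le j+1\), the quotient \(\Phi/q\) in \(P/(f_t)\) is \(Y^{m_t}\) times a unit. Choose
\(g\in\fa^d\) with these components for \(t\le j+1\) and with component \(0\) for
\(t>j+1\). Put
\[g_t=Y^{m_t-d+1}f/f_t\quad(t>j+1),\qquad I_0=(f,g,g_{j+2},\ldots,g_d).\]
For suitable \(c_t\in P\), the element \(\Phi-qg-Y^2\sum c_tg_t\) is a multiple of \(f\). It
lies in \(\fa^{d+2}\), hence in \(\fa^2f\). So \(\Phi\in\fa^2I_0\), and proposition
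\ref{p:Reg} applies.

\emph{Invariants.} Let \(J=I_0T\) in any ring \(T\). We have \(v_i(f)=e_i\). Moreover \(J\)
lies in the ideal generated by \(f\) and the \(Y^{e_t-d+1}f/f_t\), all of which have
\(v_i\ge e_i\). So \(J\) has the given \(e_i\). With \(B=T/(f_1\cdots f_{j+1})\),
\[J/(f)=gB\times\prod_{t>j+1}Y^{m_t}T/(f_t).\]
The rings \(T/(f)\) and \(B\) have colengths \(\binom d2\) and \(\binom{j+1}2\) in the
products of their branches \(T/(f_t)\), and \(B\) meets each of its branches in
\(Y^jT/(f_t)\). Hence \(w=\sum m_t+\binom{j+1}2-\binom d2\), and the least \(n\) with
\(\fn^n\subset J\) is \(m_1+j=e_1+k\). So the first defect is \(k\), and
\[\kappa=\binom j2+\sum_{t=2}^d(m_t-e_t).\]
The least value obtained is \(\binom j2+\delta\max\{0,j-2\}\), which equals the lower bound
in \eqref{e:Jnt}. We get all values from there up to that of the ideal \(J^\ast\) for which
all \(m_t\) are maximal.

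\emph{The remaining values.} Carry out the construction with \(k\) replaced by \(p-2\) and
all \(m_t=e_t+\delta\), and let \(J_1\subset T\) be the resulting ideal and ring. Its length
shows that all its defects are maximal. In this ring
\(J_1+\fn^{e_1+k}\subset J^\ast\). The smaller ideal has the defects
\(\min\{p-1-t,e_1+k-e_t\}\), so it attains the upper bound in \eqref{e:Jnt}. A composition
series between the two ideals supplies the other values of \(\kappa\), with the same
\(e_i\) and \(k\).
\end{proof}

\section{Quadratic base fields}\label{s:Qdr}

\subsection{Partial principalisation}

The principalisation in \(N_i\) is called \emph{total} if all of \(\mathrm{Cl}_p(K)\)
becomes principal in \(N_i\), and \emph{partial} otherwise. By Artin \cite{Ar}, it is total
if and only if the transfer \(G\to M_i/M_i'\) is trivial. The next statement holds for any
base field.

\begin{proposition}\label{p:Prc}
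If \(d\le p-2\) and the principalisation is partial in some \(N_i\) with \(e_i=d\), then
\(e_d=d\) and \(k_d=0\).
\end{proposition}

\begin{proof}
Choose \(x\in M_i\). The transfer sends \(y\) to \(y^p=s^b\), and \(x\) to
\(\prod_{j=0}^{p-1}x^{y^j}=s^{a-\tau}\) modulo \(M_i'\), where
\(\tau=(S_y-p)/Y\equiv Y^{p-2}\bmod p\). The ring \(P/(I,X)\) has length \(d\le p-2\). In it
\(Y^{p-2}=0\) and \(S_y=0\), so \(p=0\) and \(\tau=0\). Hence one of \(a,b\) lies outside
\((I,X)\).

In \(T=P/(S_x+Ya)\), the elements \(a,b\) are therefore not both in \(\fn^d\). They are both
in \(\fn^{d-1}\), since \(Xa,Yb\in J\). Let \(\bar a,\bar b\) be their parts of degree
\(d-1\). From \(S_x=-Ya\) we get \(p\in\fn^d\), so
\(S_y-S_x\in p\fn+\fn^{p-1}\subset\fn^{d+1}\). By \eqref{e:Sch}, \(J\) contains elements
whose parts of degree \(d\) are
\[X\bar a,\qquad Y\bar b,\qquad Y\bar a+X\bar b.\]
Two of these are independent. This is clear if \(\bar a\) or \(\bar b\) vanishes. If the
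first two are non-zero and proportional, then \(\bar a=Yc\) and \(\bar b=\mu Xc\) with
\(\mu\in\F_p\), and \((Y^2+\mu X^2)c\) is not proportional to \(XYc\). Thus \(H(d)<d\),
which means \(e_d+k_d=d\).
\end{proof}

\subsection{The non-Galois subfields of degree \(p\)}

Now let \(K\) be quadratic with \(\mathrm{Cl}_p(K)\) of type \((p,p)\). Let \(L_i\) be a
subfield of degree \(p\) of the dihedral field \(N_i\), and write \(\hp(L_i)=p^{u_i}\). By
\cite[Prop.\,4.3, 4.4, Th.\,4.1]{Ma1}, \(G\) is non-abelian, and
\[e_i=\begin{cases}2u_i-1&\text{if the principalisation in }N_i\text{ is total},\\
2u_i&\text{if it is partial}.\end{cases}\]
It is always partial if \(K\) is complex. So the bounds of theorems \ref{t:Bnd} and
\ref{t:Jnt} can be expressed by the \(\hp(L_i)\). Let \(\nu\) be the number of \(N_i\) with
total principalisation.

\begin{theorem}\label{t:Qdr}
For such a quadratic field \(K\), the following statements hold.
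\begin{enumerate}
\item At least two of the \(L_i\) have \(\hp(L_i)\le p^{(p-1)/2}\).
\item If \(d\) is odd, then \(\nu\ge p+1-d\).
\item If \(d\) is even, then \(\nu\le r\) and \(k_d=0\), and \(r\le d-1\) unless \(d=p-1\).
In particular, for complex \(K\),
\[\hp(\mathrm{F}_p^1(K))\le p^{d+1-p}\prod_{i=1}^{p-1}\hp(L_i)^2.\]
\item Let \(p\ge5\). If one \(L_i\) has \(\hp(L_i)=p\), then at least \(p\) of them do. In
this case either \(\nu\ge p\) and \(\cc(G)=1\), or \(\nu\le1\) and \(\cc(G)=2\).
\end{enumerate}
\end{theorem}

\begin{proof}
The number of odd \(e_i\) is \(\nu\). So (1), (2), and the inequality \(\nu\le r\) in (3)
follow from theorem \ref{t:Bnd} (1). Let \(d\) be even. If \(d<p-1\), apply proposition
\ref{p:Prc} to \(N_{p+1}\). If \(d=p-1\), then \(k_d=0\) by theorem \ref{t:Bnd} (3). Since
\(k_d=0\), the upper bound for \(w\) in \eqref{e:Rng} drops by \(p-1-d\). This proves (3).
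In (4) we have \(d\le2\). If \(d=1\), use (2). If \(d=2\), then (3) gives \(r\le1\) and
\(\cc(G)=e_2+k_2=2\).
\end{proof}

\subsection{Schur \(\sigma\)-groups}

A \emph{Schur \(\sigma\)-group} is a finitely generated pro-\(p\) group with finite
abelianisation, equal generator and relation ranks, and an involution \(\sigma\) which
inverts the abelianisation. The group of the \(p\)-class field tower of a complex quadratic
field is of this kind \cite{KoVe}. We show that this property implies no further
restriction on the \(e_i\) and no better upper bound, apart possibly from the family
\((2,\ldots,2)\).

\begin{theorem}\label{t:Sgm}
Let \((e_i)\ne(2,\ldots,2)\) be an admissible family of even integers, with \(r\le d-1\)
unless \(d=p-1\). Then there is a Schur \(\sigma\)-group \(\mathcal{G}\) with abelianisation
of type \((p,p)\) such that \(\mathcal{G}/\mathcal{G}''\) is finite, has the invariants
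\(e_i\), and has \(k_d=0\) and \(k_t=p-1-t\) for all \(t<d\).
\end{theorem}

\begin{proof}
Let \(\sigma\) act on \(F\) and on \(P\) by inverting \(x\) and \(y\). Take
\(\lambda_p=X\), \(\lambda_{p+1}=Y\), and \(T=P/(S_y)\). In \(T\) we have
\(S_x=\lambda_1\cdots\lambda_{p-1}\).

Each \(\lambda_i\) is associated to an element \(g-g^{-1}\), with \(g=xy^{-j}\) or \(g=y\),
whose sign is changed by \(\sigma\). Using these associates, form the element \(f\) in the
proof of theorem \ref{t:Exi} for the family \((e_i-1)\), and call it \(a_0\). If
\(r=d=p-1\), omit the first term of \eqref{e:Fct}. All terms have odd degree, so
\(\sigma(a_0)=-a_0\). We have \(v_i(a_0)=e_i-1\) for all \(i\), except that
\(v_p(a_0),v_{p+1}(a_0)\ge p\) if \(r=p-1\). Put
\[a=\pm(1+(xy)^{-1})a_0,\qquad b=0,\qquad J=(Xa,\ S_x+Ya)\subset T.\]
For at least one sign, \(v_p(S_x+Ya)=d\). Then \(\min v_i(J)=e_i\) for all \(i\), and
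\[w=\operatorname{length}T/(X,S_x+Ya)+\operatorname{length}T/(a,S_x)
=d+\sum_{i=1}^{p-1}(e_i-1).\]
By proposition \ref{p:Sch}, \(J\) belongs to a group \(G\) with \(x^p=s^a\) and \(y^p=1\).
We have \(k_d=0\). This is automatic for \(d=p-1\), and for \(d<p-1\) the two generators of
\(J\) have independent leading forms of degree \(d\). The value of \(w\) now forces
\(k_t=p-1-t\) for \(t<d\).

In \(F'/F''\) we have \(\sigma(s)=s^{(xy)^{-1}}\), and hence \(\sigma(s^a)=s^{-a}\). Lift
\(s^{a/2}\) to \(c_0\in F'\) and put \(c=c_0\sigma(c_0)^{-1}\). Then \(c\) lifts \(s^a\), and
\(\sigma(c)=c^{-1}\). So the pro-\(p\) group
\(\mathcal{G}=\langle x,y\mid x^p=c,\ y^p=1\rangle\) is a Schur \(\sigma\)-group. Its
quotient \(\mathcal{G}/\mathcal{G}''\) maps onto \(G\). The annihilator of
\(\mathcal{G}'/\mathcal{G}''\) contains the elements \eqref{e:Sch}, which generate the
annihilator of \(G'\). Hence \(\mathcal{G}/\mathcal{G}''\simeq G\).
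\end{proof}

\section{Final remarks}

We have not determined all pairs \((\cl(G),\cc(G))\) for \(r<d\). There \eqref{e:Jnt} is
necessary, but not always sufficient. For example, the family \((2,\ldots,2)\) forces
\(k_1\le k_2+1\). Otherwise \(H(j)=H(j+1)=1\) for some \(j\ge2\), so that \(E_j(JC)\) is an
ideal of codimension one in \(E\). A linear form over \(\F_p\) would then divide all
quadratic leading forms in \(J\), contrary to \(r=0\).

The fields which show that theorem \ref{t:Main} is optimal come from Ozaki's theorem, and
their degree is not prescribed. We do not claim that the groups of theorem \ref{t:Sgm} are
realised by quadratic fields, although the heuristics of \cite{BBH} predict this for their
metabelian quotients. Nor do we claim that the lower bounds in \eqref{e:Rng} are optimal
for quadratic fields.

\end{document}
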